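\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\kk}{\bm{k}}
\newcommand{\qq}{\bm{q}}
\newcommand{\dd}{\bm{\delta}}
\newcommand{\av}{\bm{a}}
\newcommand{\gl}{\mathfrak{g}}

\begin{document}

\title{Limits to the realization of the Haldane model in a shaken honeycomb lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how accurately the Haldane model can be reproduced by a tight-binding honeycomb lattice shaken along an arbitrary periodic path. We prove that, when the model breaks time-reversal symmetry, the two spectra never coincide, whatever the path, the frequency $\omega$ and the Floquet gauge, and we bound their mismatch from below. We also prove that the error can be reduced to $O(\omega^{-n})$ for every $n$. The largest imaginary next-nearest tunneling compatible with this accuracy is $t_0^2/(n\omega)$, up to numerical factors, where $t_0$ is the bare tunneling.
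\end{abstract}

\maketitle

\section{Introduction}

The Haldane model \cite{haldane} describes particles on a honeycomb lattice with a real nearest-neighbor tunneling and a complex next-nearest one. Its bands can carry a quantized Hall conductance at zero net magnetic flux, and it has become a standard target of Floquet engineering. A circular drive of frequency $\omega$ generates the required imaginary tunneling at first order in $1/\omega$ \cite{oka,eckardt}, and the resulting phase diagram has been measured with fermions in a shaken optical lattice \cite{jotzu}.

Modugno and Pettini \cite{mp} asked whether the two Hamiltonians are actually the same. They computed numerically the Floquet Hamiltonian for elliptical shaking and found anisotropic tunneling coefficients, incompatible with the Haldane form. For an exact simulation they pointed to the polychromatic forces of Verdeny and Mintert \cite{verdeny}. These forces give isotropic coefficients at first order in $1/\omega$, although the stroboscopic Hamiltonian is again anisotropic \cite{puente}.

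Several methods go beyond the first order. High-order formulas for commutators are known \cite{childs}, and commutator formulas have been applied to next-nearest tunneling \cite{chen}. Higher Magnus terms can be canceled iteratively in driven oscillators \cite{xu}. Onorati \textit{et al.} \cite{onorati} have shown that periodic driving can approximate any Hamiltonian in the Lie algebra of the driven terms, if this algebra is perfect. Wang \textit{et al.} \cite{wang} have obtained, by numerical integration of a flow equation, nonperturbative protocols for the Haldane model that use only nearest-neighbor tunneling. To our knowledge it has remained open whether an exact protocol exists, and how much tunneling strength must be given up to reach a prescribed accuracy.

In this paper we address both questions analytically. We prove that the conclusion of Ref.~\cite{mp} holds for \textit{every} periodic modulation, and already for the spectrum, so that no change of gauge can remove the difference (Theorem~\ref{th:nogo}). In fact, no Chern insulator with only nearest and next-nearest tunneling can be realized exactly. We then show that the Haldane Hamiltonian can be reproduced to any order $n$ in $1/\omega$, and that the largest imaginary tunneling allowed at this order decreases as $1/n$ (Theorem~\ref{th:law}). The upper limit holds for all drives, and rigid shaking attains it up to a factor independent of $n$.

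Section~\ref{sec:model} introduces the static models and Sect.~\ref{sec:mod} the modulation. The exact correspondence is ruled out in Sect.~\ref{sec:exact}, and the high-frequency regime is treated in Sect.~\ref{sec:high}. Sections~\ref{sec:disc} and \ref{sec:concl} contain a discussion and the conclusions. Two technical lemmas are proved in the Appendices.

\section{Honeycomb lattice and Haldane model}
\label{sec:model}

Let $\dd_1,\dd_2,\dd_3$ join a site to its nearest neighbors, with $\sum_j\dd_j=0$. The next-nearest vectors are $\av_3=\dd_1-\dd_2$ and its cyclic permutations. We define
\begin{gather}
Z(\kk)=\sum_je^{i\kk\cdot\dd_j},\qquad S(\kk)=\sum_j\sin(\kk\cdot\av_j),\nonumber\\
F(\kk)=2\sum_j\cos(\kk\cdot\av_j)=|Z(\kk)|^2-3 .
\end{gather}
The undriven lattice is described by
\begin{equation}
h(\kk)=t_1F(\kk)I+t_0\left[Z(\kk)\sigma_++{\rm H.c.}\right]+\epsilon\sigma_3 ,
\label{eq:bare}
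\end{equation}
where $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$, $t_0>0$ and $|t_1|\le t_0$. This is the model of Ref.~\cite{mp}, with Bloch phases referred to the actual positions of the sites. As in that work, the real next-nearest tunneling $t_1$ is the same on both sublattices. The lattice is infinite and $\hbar=1$. The symbol $\|\cdot\|$ denotes the operator norm, maximized over real $\kk$.

\subsection{Haldane model}

The target has tunnelings $J_0$ and $J_1e^{\pm i\varphi}$ and a sublattice offset $M$. With $\lambda\equiv J_1\sin\varphi$, it reads \cite{haldane}
\begin{align}
h^{H}(\kk)={}&J_1\cos\varphi\,F(\kk)I+J_0\left[Z(\kk)\sigma_++{\rm H.c.}\right]\nonumber\\
&+\left[M-2\lambda S(\kk)\right]\sigma_3 .
\label{eq:haldane}
\end{align}
Time-reversal symmetry is broken for $\lambda\ne0$, and the bands are topological for $J_0\neq0$ and $|M|<3\sqrt3|\lambda|$. They are separated by $2E(\kk)$, with
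\begin{equation}
E^2=J_0^2|Z|^2+(M-2\lambda S)^2 .
\end{equation}
This expression simplifies on the line $\kk\cdot\av_3=\pi$. There $|Z|=1$ and $S=2\sin(\kk\cdot\av_1)$, so that in terms of $z=e^{i\kk\cdot\av_1}$
\begin{equation}
E^2=J_0^2+v^2,\qquad v=M+2i\lambda\,(z-z^{-1}).
\label{eq:line}
\end{equation}

\section{Periodic modulation}
\label{sec:mod}

In the comoving frame, shaking with period $T=2\pi/\omega$ amounts to replacing $\kk$ by $\kk-\qq(t)$ in Eq.~(\ref{eq:bare}) \cite{jotzu,mp}. The function $\qq(t)$ is proportional to the velocity of the lattice, and it has zero mean for a closed path.

Our lower bounds hold for the larger class of $T$-periodic Hamiltonians
\begin{align}
h(\kk,t)={}&h_0(\kk,t)I+\epsilon(t)\sigma_3\nonumber\\
&+\Big[\sum_ju_j(t)e^{i\kk\cdot\dd_j}\sigma_++{\rm H.c.}\Big],
\label{eq:general}
\end{align}
where $h_0$ and $\epsilon$ are real and integrable in time, and the $u_j$ are any measurable functions with $|u_j|\le t_0$. This class includes stretched lattices and independent modulations of the three bonds. Our constructions use only rigid shaking, with constant $\epsilon$.

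\subsection{Effective Hamiltonian}

The propagator over one period, $U(\kk)$, has eigenvalues $e^{-iTe_\pm(\kk)}$ and defines the effective Hamiltonian $h_{\rm eff}=(i/T)\ln U$. The latter depends on the initial time and, more generally, on the Floquet gauge, but the quasienergies $e_\pm$ do not \cite{bukov}. We therefore measure the distance from the target by
\begin{equation}
\Delta=\max_{\kk}\ \min_{\pm,\;l\in\mathbb Z}\big|e_+(\kk)-e_-(\kk)\pm2E(\kk)-l\omega\big| .
\end{equation}
By Weyl's inequality, $\|h_{\rm eff}-h^H\|\ge\Delta/2$ in every gauge and for every branch of the logarithm. We also set
\begin{equation}
C(\kk)=\cos\left[T(e_+-e_-)\right],\quad D(\kk)=C(\kk)-\cos(2TE).
\end{equation}
For real $\kk$ we have
\begin{equation}
|D(\kk)|\le T\Delta .
\label{eq:Dbound}
\end{equation}

\subsection{Single-bond pulses}

It is convenient to build the modulation from steps in which only one bond is active. Such steps were introduced in Ref.~\cite{kitagawa}, and a way of obtaining them by shaking was proposed in Ref.~\cite{quelle}. For complex $c$ and real $\alpha$, let
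\begin{equation}
X_j(c)=-i\left(c\,e^{i\kk\cdot\dd_j}\sigma_++{\rm H.c.}\right),\quad R(\alpha)=e^{-i\alpha\sigma_3}.
\end{equation}
We call $e^{X_j(c)}$ a \textit{pulse} of area $|c|$. A \textit{sequence} is a finite product of pulses, and its area is the sum of their areas. Moving $R(\alpha)$ through a pulse only changes the phase of $c$.

\begin{lemma}\label{lem:shake}
Let $W$ be a sequence of area $\mathcal A\le t_0T$, and let $b$ be real, with $|b|\le|t_1|(T-\mathcal A/t_0)/2$. For any $\epsilon$, the operator $e^{-ibF}R(\epsilon T)W$ can be approximated arbitrarily well in norm by the propagator $U$ of the shaken lattice, with a $\qq(t)$ of zero mean containing finitely many harmonics.
\end{lemma}

\begin{proof}
In the interaction picture with respect to $\epsilon\sigma_3$, the propagator is $U=R(\epsilon T)U_I$. The bond amplitudes in $U_I$ are $t_0e^{i(\chi_j+2\epsilon t)}$, with $\chi_j=-\qq\cdot\dd_j$. Any three phases $\chi_j$ whose sum vanishes modulo $2\pi$ can be obtained. The next-nearest terms carry the phases $\chi_j-\chi_l$.

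Let $\psi$ cycle rapidly through $0$ and $\pm2\pi/3$, and take
\begin{equation}
(\chi_1,\chi_2,\chi_3)=(\chi,\psi,-\chi-\psi),\quad\chi=\arg c-2\epsilon t .
\end{equation}
Bonds 2 and 3 and all next-nearest terms average to zero. The averaged Hamiltonian generates $e^{X_1(c)}$ in a time $|c|/t_0$. The other two bonds are treated likewise, so $W$ takes a time $\mathcal A/t_0$.

In the remaining time take $(\chi_1,\chi_2,\chi_3)=(\psi+\nu,\psi,\psi-\nu)$. All bonds now average to zero. The averaged Hamiltonian is $t_1FI$ for $\nu=0$, and $-t_1FI/2$ when $\nu$ alternates between $\pm2\pi/3$. A suitable combination of these two choices generates $e^{-ibF}$.

To justify the averaging, let $h_a,h_b$ have propagators $U_a,U_b$. Integrating $d(U_b^\dagger U_a)/dt$ by parts gives
\begin{align}
\|U_a-U_b\|\le{}&\Big[1+\int_0^T(\|h_a\|+\|h_b\|)\,dt\Big]\nonumber\\
&\times\sup_{t\le T}\Big\|\int_0^t(h_a-h_b)\,dt'\Big\| .
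\label{eq:average}
\end{align}
The last factor tends to zero as the cycling becomes faster. The Hamiltonian is bounded uniformly in $\qq$, so the mean of $\qq$ can be canceled by changing it on an arbitrarily short interval. Finally, we replace $\qq$ by a Fej\'er sum, which preserves the mean and converges in $L^1$. By Eq.~(\ref{eq:average}), the last two changes also have an arbitrarily small effect.
\end{proof}

\section{Absence of an exact correspondence}
\label{sec:exact}

A displacement by $p$ lattice vectors requires $p$ tunneling events in the Haldane model, but $2p$ events on nearest-neighbor bonds. For weak couplings the corresponding amplitudes decay as $1/p!$ and $1/(2p)!$, so the drive cannot keep up at long distances. Long-distance amplitudes also underlie the lower bounds on the precision of digital Hamiltonian simulation \cite{berry}. Here we turn the comparison into a statement about spectra, valid at any coupling.

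\subsection{Fourier coefficients}

\begin{lemma}\label{lem:major}
For every drive (\ref{eq:general}), each Fourier coefficient of $C(\kk)$ is bounded in modulus by the corresponding coefficient of $\cosh(2t_0T|Z(\kk)|)$.
\end{lemma}

\begin{proof}
The term $h_0$ cancels in $e_+-e_-$, so we drop it. Then $U\in SU(2)$ and $C=\frac12{\rm tr}\,U^2$, where $U^2$ is the propagator over a time $2T$. We remove $\epsilon(t)\sigma_3$ by passing to the interaction picture. This multiplies the $u_j$ by a common phase, and the diagonal entries of $U^2$ by phases independent of $\kk$.

Only even orders of the Dyson series contribute to the diagonal entries. The order $2l$ is an integral, over a simplex of volume $(2T)^{2l}/(2l)!$, of a product of $l$ factors $\sum_ju_je^{i\kk\cdot\dd_j}$ and $l$ complex conjugate factors, taken at different times. The Fourier coefficients of this product are bounded by those of $t_0^{2l}|Z|^{2l}$, which are nonnegative. Summing over $l$ proves the claim.
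\end{proof}

In particular, $C$ is an entire function of $\kk$. Its restriction to the line $\kk\cdot\av_3=\pi$ is a Laurent series in $z$. Replacing the signs $e^{\pm i\kk\cdot\av_3}=-1$ by $+1$ in the majorant, we find that the coefficients of this series are bounded by those of
\begin{equation}
\widehat C(z)=\cosh\left(2t_0T\sqrt{5+2z+2/z}\right).
\label{eq:Chat}
\end{equation}
It follows that
\begin{equation}
|C(z)|\le\cosh\big(6t_0T\sqrt{|z|}\big)\qquad(|z|\ge1).
\label{eq:growth}
\end{equation}

\subsection{Mismatch of the spectra}

\begin{theorem}\label{th:nogo}
Let $\lambda\ne0$. For every period $T$ and every drive (\ref{eq:general}),
\begin{equation}
T\Delta\ge r^{-12|\lambda|Tr}>0,
\label{eq:floor}
\end{equation}
where
\begin{equation}
r=\max\left\{4,\ \frac{|J_0|}{|\lambda|},\ \frac{9t_0^2}{\lambda^2},\ \frac1{|\lambda|T}\right\}.
\label{eq:r}
\end{equation}
\end{theorem}

\begin{proof}
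We work on the line of Eq.~(\ref{eq:line}), where $D(z)$ is holomorphic for $z\ne0$. Set $\rho=2|\lambda|Tr$, so that $\rho\ge2$. The identity $2({\rm Im}\,E)^2=|E^2|-{\rm Re}\,E^2$ and the triangle inequality give
\begin{equation}
({\rm Im}\,v)^2-J_0^2\le({\rm Im}\,E)^2\le({\rm Im}\,v)^2 .
\end{equation}
We also use $\sinh|{\rm Im}\,w|\le|\cos w|\le\cosh({\rm Im}\,w)$.

At $z=r$ we have $|{\rm Im}\,v|\ge\frac{15}8|\lambda|r$ and $|J_0|\le|\lambda|r$, so $|{\rm Im}\,E|\ge\frac32|\lambda|r$. Since $3t_0\sqrt r\le|\lambda|r$, Eq.~(\ref{eq:growth}) gives $|C|\le\cosh\rho$. Hence
\begin{equation}
|D(r)|\ge\sinh(3\rho/2)-\cosh\rho\ge1 .
\end{equation}
On the circle $|z|=2r$ we have $|{\rm Im}\,E|\le4|\lambda|r$, and therefore
\begin{equation}
|D(z)|\le\cosh(4\rho)+\cosh(\sqrt2\rho)\le e^{4\rho}.
\end{equation}
On the unit circle, $|D|\le T\Delta$ by Eq.~(\ref{eq:Dbound}). Hadamard's three-circle theorem for the radii $1$, $r$ and $2r$ now yields
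\begin{equation}
1\le(T\Delta)^{\ln2/\ln(2r)}\,e^{4\rho\ln r/\ln(2r)} .
\end{equation}
Thus $T\Delta\ge r^{-4\rho/\ln2}\ge r^{-6\rho}$.
\end{proof}

The bound does not depend on the waveform. The Haldane spectrum therefore cannot even be approached by a succession of drives at fixed $t_0$ and $T$.

\subsection{Range of the tunneling coefficients}

One may hope to restore the correspondence by allowing anisotropic coefficients, like those found in Refs.~\cite{mp,puente}. This is not sufficient.

\begin{corollary}\label{cor:range}
Consider a finite-range two-band Hamiltonian $h_0I+\bm h\cdot\bm\sigma$, and let $E=|\bm h|$. If $\Delta=0$ for some drive (\ref{eq:general}), then $E^2$ contains only the harmonics $\bm0$ and $\pm\av_j$. In particular, an effective Hamiltonian with nonzero Chern number always contains tunneling beyond next-nearest neighbors.
\end{corollary}

\begin{proof}
If $\Delta=0$, then $C=\cos(2TE)$ for all complex $\kk$. The convex hull of the $\pm\av_j$ is a hexagon whose only other lattice point is $\bm0$. Suppose that $E^2$ has harmonics outside it, and take the convex hull of the hexagon and of all the harmonics. This polygon has a vertex $\bm n$ outside the hexagon, at which the Fourier coefficient $c$ of $E^2$ is nonzero.

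Choose a real vector $\bm y$ such that $\bm n$ is the only point of the polygon maximizing the scalar product with $\bm y$. Then $\bm y\cdot\bm n>H\equiv\max_j|\bm y\cdot\av_j|$. Choose a real $\kk'$ with $ce^{i\kk'\cdot\bm n}<0$, and set $\kk=\kk'-iu\bm y$. As $u\to+\infty$,
\begin{equation}
|{\rm Im}\,E|=|c|^{1/2}e^{u\,\bm y\cdot\bm n/2}\,[1+o(1)].
\end{equation}
Lemma~\ref{lem:major} gives $|C|\le\cosh(6t_0Te^{uH/2})$, which contradicts $|C|\ge\sinh(2T|{\rm Im}\,E|)$.

For a model with arbitrary nearest and next-nearest tunnelings, $h_3={\rm const}+\sum_j(\gamma_je^{i\kk\cdot\av_j}+{\rm c.c.})$. The harmonic $2\av_j$ of $E^2$ has coefficient $\gamma_j^2$, so all the $\gamma_j$ must vanish. Then $h_3$ is constant. If the model is gapped, $\bm h/|\bm h|$ misses one pole of the sphere, and the Chern number is zero.
\end{proof}

\section{Correspondence at high frequency}
\label{sec:high}

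At high frequency the induced next-nearest tunneling is of order $t_0^2T$. We therefore introduce the dimensionless quantities
\begin{equation}
\tau=t_0T=\frac{2\pi t_0}{\omega},\qquad\kappa=\frac{|\lambda|}{t_0^2T},
\end{equation}
and ask which values of $\kappa$ allow an error $O(\tau^n)$.

\begin{theorem}\label{th:law}
Let $n$ be a positive multiple of $4$, and let $|J_0|,|M|\le t_0$.

(a) Let $\kappa\ge e/n$. There are $c,\tau_0>0$, depending only on $n$ and $\kappa$, such that for $\tau\le\tau_0$ every drive (\ref{eq:general}) has
\begin{equation}
\Delta\ge c\,t_0\,\tau^{n-1}.
\end{equation}

(b) There are $\mu_n,\tau_n,C_n>0$, depending only on $n$, with the following property. Let $\tau\le\tau_n$ and
\begin{equation}
\kappa\le\frac{10^{-4}}{n+1},\quad|J_0|\le\mu_nt_0,\quad|J_1\cos\varphi|\le\frac{|t_1|}{100}.
\label{eq:cond}
\end{equation}
Then the lattice with $\epsilon=M-6|\lambda|$ can be shaken along a closed path with finitely many harmonics, so that
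\begin{equation}
\|h_{\rm eff}-h^H\|\le C_n\,t_0\,\tau^n .
\end{equation}
\end{theorem}

Part (b) concerns the whole stroboscopic Hamiltonian, with no further change of basis. If $t_1=0$, it requires a purely imaginary next-nearest tunneling. This is unavoidable, as noticed in Ref.~\cite{verdeny}, because $\det U=1$ in that case.

To see what the theorem says about a given Haldane model, fix the ratios of its parameters, with $\lambda\neq0$, and let its overall scale follow $|\lambda|=\kappa t_0^2T$. Assume that $t_1\ne0$ or $\cos\varphi=0$. The conditions on $J_0$, $M$ and $J_1\cos\varphi$ then hold automatically as $\tau\to0$. Let $\kappa_n$ be the supremum of the values of $\kappa$ for which an error $O(\tau^n)$ is attainable. We obtain
\begin{equation}
\frac{10^{-4}}{n+1}\le\kappa_n\le\frac en\qquad(n=4,8,12,\dots).
\label{eq:law}
\end{equation}
Since $\kappa_n$ is nonincreasing, the $1/n$ scaling extends to the intermediate orders.

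\subsection{Upper limit on the tunneling}

We first prove part (a). On the line of Eq.~(\ref{eq:line}) set $z=\zeta/\tau^2$. Uniformly on $|\zeta|=1$, as $\tau\to0$,
\begin{equation}
4T^2E^2=-16\kappa^2\zeta^2+O(\tau).
\end{equation}
Together with Eq.~(\ref{eq:Chat}), this gives
\begin{align}
\cos(2TE)&=\cosh(4\kappa\zeta)+O(\tau),\\
\widehat C&=\cosh\sqrt{8\zeta}+O(\tau).
\end{align}
Let $p=n/2$, which is even, and extract the coefficient of $z^p$ with Cauchy's formula. For $C$ this coefficient is bounded by that of $\widehat C$. For $D$ it is bounded by $T\Delta$, owing to Eq.~(\ref{eq:Dbound}). Therefore
\begin{equation}
T\Delta\ge\tau^{n}\left[\frac{(4\kappa)^p}{p!}-\frac{8^p}{(2p)!}-O(\tau)\right].
\end{equation}
Comparing $\sum_{l=p+1}^{2p}\ln l$ with an integral gives $(2p)!/p!>(4p/e)^p$. Since $4\kappa\ge2e/p$, the first term in the bracket is strictly larger than the second. This proves (a).

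\subsection{Next-nearest tunneling}

The main step towards part (b) is to generate the term proportional to $\lambda$ to high order, with an area that grows only as the square root of the order. For this we use the composite rotations of quantum signal processing \cite{low,gilyen},
\begin{equation}
\Phi(y)=e^{i\theta_0\sigma_3}\prod_{l=1}^{L}\left(e^{iy\sigma_1}e^{i\theta_l\sigma_3}\right).
\label{eq:Phi}
\end{equation}
Appendix~\ref{app:phases} proves the following statement.

\begin{lemma}\label{lem:qsp}
Let $m\ge5$ be odd, $L=4m-1$ and $\beta=m/8$. There are real phases $\theta_l$, with $\sum_l\theta_l\in2\pi\mathbb Z$, such that for $0\le y\le\pi/2$
\begin{equation}
\|\Phi(y)-R(\beta\sin^2y)\|\le2\sin^my .
\end{equation}
\end{lemma}

Consider the two orderings of a pair of pulses of area $s$,
\begin{equation}
K=e^{X_1(s)}e^{X_2(se^{i\chi})},\qquad K'=e^{X_2(se^{i\chi})}e^{X_1(s)},
\end{equation}
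with $\chi=-(\pi/2)\,{\rm sgn}\,\lambda$. They are related by $K'=\sigma_3K^\dagger\sigma_3$. At each $\kk$, their Euler decompositions are therefore
\begin{equation}
K=e^{i\alpha\sigma_3}e^{iy\sigma_1}e^{i\alpha'\sigma_3},\quad K'=e^{-i\alpha'\sigma_3}e^{iy\sigma_1}e^{-i\alpha\sigma_3},
\end{equation}
with $0\le y\le\pi/2$. The off-diagonal entry of $K$ is $-i\sin s\cos s\,(e^{i\kk\cdot\dd_1}+e^{i\chi}e^{i\kk\cdot\dd_2})$, so that
\begin{equation}
\sin^2y=\tfrac12\sin^2(2s)\left[1-{\rm sgn}\,\lambda\,\sin(\kk\cdot\av_3)\right].
\label{eq:signal}
\end{equation}
The right-hand side is exactly linear in the harmonic that we wish to generate.

In $\Phi(y)^2$, replace the $2L$ factors $e^{iy\sigma_1}$ alternately by $K$ and $K'$, starting with $K$ on the left. This alternation is the one used in the singular value transformation of Ref.~\cite{gilyen}. All the inner angles $\alpha,\alpha'$ cancel, and the product equals $e^{i\alpha\sigma_3}\Phi(y)^2e^{-i\alpha\sigma_3}$. By Lemma~\ref{lem:qsp} and Eq.~(\ref{eq:signal}), it differs from $R(2\beta\sin^2y)$ by at most $4\sin^m(2s)$.

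The rotations $e^{i\theta_l\sigma_3}$ do not depend on $\kk$ and can be moved to the left, where they multiply to the identity. The product is thus a sequence, of area $4Ls$.

We now choose $s\in[0,\pi/4]$ with
\begin{equation}
\sin^2(2s)=16|\lambda|T/m ,
\label{eq:s}
\end{equation}
which gives $2\beta\sin^2y=2|\lambda|T-2\lambda T\sin(\kk\cdot\av_3)$. Repeating the construction for the other two pairs of bonds, we obtain a sequence $W_0$ of area $12Ls<48ms$ with
\begin{equation}
\big\|W_0-R(6|\lambda|T-2\lambda TS)\big\|\le12\sin^m(2s).
\label{eq:W0}
\end{equation}
For small $s$ the area is close to $96\sqrt{m|\lambda|T}$ or less. This square root is the origin of the $1/n$ law.

\subsection{Remaining terms}

The term proportional to $J_0$ does not commute with the one just generated, and their commutators have to be supplied as well. We organize them by range.

Let $\Lambda_d$ be the set of alternating sums $\dd_{j_1}-\dd_{j_2}+\dd_{j_3}-\cdots$ with $d$ terms, and $\Lambda_0=\{\bm0\}$. Let $f$ be a linear combination of the functions $e^{i\kk\cdot\bm n}$ with $\bm n\in\Lambda_d$. For odd $d$, we denote by $\gl_d$ the real space of matrices $-i(f\sigma_++{\rm H.c.})$. For even $d$, it is the space of matrices $-if\sigma_3$ with $f$ real. These spaces are finite dimensional, and direct multiplication gives $[\gl_d,\gl_{d'}]\subset\gl_{d+d'}$. Appendix~\ref{app:comm} proves the following statement.

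\begin{lemma}\label{lem:comm}
For each $n$ there is a constant $C'_n$ with the following property. Let $Y=\sum_{d=1}^nY_d$, with $Y_d\in\gl_d$, $\|Y_d\|\le\eta^d$ and $\eta\le1$. Then some sequence $W_1$ of area at most $C'_n\eta$ satisfies $\|W_1-e^Y\|\le C'_n\eta^{n+1}$.
\end{lemma}

We can now prove part (b). Write
\begin{equation}
e^{-iTh^H}=e^{-ibF}e^{A+B_0+B_2},\qquad b=TJ_1\cos\varphi,
\end{equation}
where
\begin{align}
A&=-iTJ_0(Z\sigma_++{\rm H.c.})\in\gl_1,&\|A\|&\le3\mu_n\tau,\nonumber\\
B_0&=-iTM\sigma_3\in\gl_0,&\|B_0\|&\le\tau,\nonumber\\
B_2&=2i\lambda TS\sigma_3\in\gl_2,&\|B_2\|&\le\tau^2 .
\end{align}
Take $m=n+1$. By Eqs.~(\ref{eq:cond}) and (\ref{eq:s}), $\sin(2s)\le0.04\,\tau/m$. For $\tau\le1$ the area of $W_0$ is therefore below $0.97\,\tau$, and Eq.~(\ref{eq:W0}) gives
\begin{equation}
R(\epsilon T)W_0=e^{B_0+B_2}+O(\tau^{n+1}),\qquad\epsilon=M-6|\lambda| .
\end{equation}

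For small $\tau$, the logarithm of $e^{-B_0-B_2}e^{A+B_0+B_2}$ is given by the convergent Baker-Campbell-Hausdorff (BCH) series. It vanishes for $A=0$, so every term contains $A$. A term with $q\ge1$ factors $A$, $p$ factors $B_2$ and $l$ factors $B_0$ belongs to $\gl_{q+2p}$ and has norm $O(\mu_n^q\tau^{q+2p+l})$.

We take $\mu_n\le1$. The terms with $q+2p+l>n$ add up to $O(\tau^{n+1})$. Grouping the others according to $d=q+2p$, we obtain $Y=\sum_{d=1}^nY_d$ with
\begin{equation}
Y_d\in\gl_d,\qquad\|Y_d\|\le C''_n\,\mu_n\,\tau^d,
\end{equation}
where $C''_n$ is independent of $\mu_n$. Choose $\mu_n$ so small that $(C''_n\mu_n)^{1/n}\le\min\{1,1/(100C'_n)\}$. Lemma~\ref{lem:comm}, with $\eta=(C''_n\mu_n)^{1/n}\tau$, then provides a sequence $W_1$ of area at most $0.01\,\tau$ such that
\begin{equation}
e^{-ibF}R(\epsilon T)W_0W_1=e^{-iTh^H}+O(\tau^{n+1}).
\end{equation}

The area of $W_0W_1$ is at most $0.98\,t_0T$, and $|b|\le0.01|t_1|T$. Hence Lemma~\ref{lem:shake} applies, and some shaking gives $\|U-e^{-iTh^H}\|=O(\tau^{n+1})$. Both operators are close to the identity, where the principal logarithm is Lipschitz. Taking logarithms and dividing by $T=\tau/t_0$ completes the proof.

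\section{General discussion}
\label{sec:disc}

At fixed $\kappa$, Theorem~\ref{th:law}(a) shows that no drive makes the error decrease faster than a power of $1/\omega$. Every multiple $n$ of $4$ with $n+1\le10^{-4}/\kappa$ is an attainable exponent, and none with $n\ge e/\kappa$ is. The optimal exponent is thus of order $1/\kappa$ for small $\kappa$. In the topological phase at $M=0$ the gap at the Dirac points is $6\sqrt3|\lambda|$. Reaching order $n$ therefore reduces the largest possible gap in proportion to $1/n$.

A similar compromise exists at fixed frequency. Replace $h^H$ by $gh^H$, with $g\to0$, and assume again that $t_1\ne0$ or $\cos\varphi=0$. The construction of Sect.~\ref{sec:high} remains valid if $\tau$ is replaced by any smaller area, since Lemma~\ref{lem:shake} allows idle time. Choosing this area proportional to $\sqrt g$ gives an error $O(g^{(n+1)/2})$ for every $n$. On the other hand, for small $g$ the third entry dominates in Eq.~(\ref{eq:r}), and Theorem~\ref{th:nogo} gives
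\begin{equation}
T\Delta\ge\left(\frac{g|\lambda|}{3t_0}\right)^{216\,t_0^2T/(g|\lambda|)} .
\end{equation}
The optimal error thus vanishes faster than any power of $g$, but it is never zero. The same floor applies to translation-invariant protocols that modulate the nearest-neighbor amplitudes, as in Ref.~\cite{wang}, with $t_0$ equal to their peak value. It can be extremely small, so it does not conflict with accurate numerical solutions.

Some limitations should be stated. Equation~(\ref{eq:law}) determines the dependence on $n$, but not the prefactor: its two constants are far apart, and we have not optimized them. We have not estimated $\mu_n$, $\tau_n$ and $C_n$, and part (b) does not cover a $J_0$ close to $t_0$. Finally, we place no restriction on the amplitude or on the number of harmonics of the force. This makes the lower bounds more general. It also means that part (b) is an existence result within the tight-binding model, and that an experimental protocol would have to account for the coupling to higher bands.

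\section{Conclusions}
\label{sec:concl}

We have proved that no periodic modulation of a honeycomb lattice with nearest-neighbor control reproduces the spectrum of the Haldane model with broken time-reversal symmetry. The inequivalence observed for elliptical shaking in Ref.~\cite{mp} is thus independent of the waveform, the frequency and the gauge. Every topological effective Hamiltonian of this system contains tunneling beyond next-nearest neighbors. The correspondence can nevertheless be made accurate to any order $n$ in $1/\omega$ by rigid shaking alone, and the largest imaginary tunneling compatible with this accuracy scales as $t_0^2/(n\omega)$.

\appendix

\section{Construction of the phases}
\label{app:phases}

We use the following characterization of Eq.~(\ref{eq:Phi}), which is Theorem~3 of Ref.~\cite{gilyen} (see also Ref.~\cite{low}). Let $P$ and $Q$ be complex polynomials of degrees at most $L$ and $L-1$, with the parities of $L$ and $L-1$. Suppose that $|P(x)|^2+(1-x^2)|Q(x)|^2=1$ on $[-1,1]$. Then there are real phases $\theta_l$ for which the first row of $\Phi(y)$ is $(P(\cos y),\,iQ(\cos y)\sin y)$ for $0\le y\le\pi$.

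We shall write $P$ as a product of two factors. The first is a maximally flat window, of the kind used in filter and composite-pulse design \cite{low}. The second supplies the phase.

\textit{Window.} Let $w_l=4^{-l}\binom{2l}{l}$, $w(\xi)=\sum_{l<m}w_l\xi^l$, and $\Omega(\xi)=\sqrt{1-\xi}\,w(\xi)$ for $\xi\le1$. Differentiation gives $\Omega'=-mw_m\xi^{m-1}/\sqrt{1-\xi}$, so
\begin{equation}
1-\Omega(\xi)=mw_m\xi^m\int_0^1\frac{u^{m-1}\,du}{\sqrt{1-u\xi}} .
\end{equation}
The integral increases with $\xi$, and $\Omega(1)=0$. Recalling that $m$ is odd, we find
\begin{align}
&w_m\xi^m\le1-\Omega(\xi)\le\xi^m&&(0\le\xi\le1),\label{eq:w1}\\
&\Omega(-r)\ge1+\Upsilon,\quad\Upsilon\equiv\frac{w_mr^m}{\sqrt{1+r}}&&(r\ge0).\label{eq:w2}
\end{align}
The quantity $2^mw_m$ increases with $m$, so $2^mw_m\ge63/8$.

\textit{Phase factor.} Define
\begin{equation}
G(\xi)=\sum_{l<m}\frac{(-i\beta\xi)^l}{l!}-e^{2i\beta}\left(\frac\xi2\right)^m .
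\label{eq:G}
\end{equation}
For real $\xi$, the sum differs from $e^{-i\beta\xi}$ by at most
\begin{equation}
\frac{|\beta\xi|^m}{m!}\le\left(\frac e4\right)^m\left|\frac\xi2\right|^m\le\frac14\left|\frac\xi2\right|^m .
\label{eq:taylor}
\end{equation}
Consequently
\begin{equation}
|G(\xi)-e^{-i\beta\xi}|\le\tfrac54\,|\xi/2|^m .
\label{eq:Gerr}
\end{equation}
The last term in Eq.~(\ref{eq:G}) serves to keep $G$ away from zero on the negative axis.

\textit{Two inequalities.} For $0\le\xi\le1$, Eqs.~(\ref{eq:w1}) and (\ref{eq:Gerr}) give
\begin{equation}
\Omega|G|\le(1-w_m\xi^m)(1+w_m\xi^m)\le1 .
\end{equation}
We claim that $\Omega|G|\ge1$ for $\xi=-r\le0$.

Suppose first that $\Upsilon<1$. Since $\Upsilon$ increases with $r$ and exceeds $1$ at $r=2$, we have $r<2$. Then
\begin{equation}
\tfrac54(r/2)^m\le\frac{5\sqrt3}{4\cdot2^mw_m}\,\Upsilon\le\frac\Upsilon2 ,
\end{equation}
and $\Omega|G|\ge(1+\Upsilon)(1-\Upsilon/2)\ge1$.

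If $\Upsilon\ge1$, then $\Omega\ge2$, and it suffices to show that $|G|\ge1/2$. With $X=(r/2)^m$, Eqs.~(\ref{eq:G}) and (\ref{eq:taylor}) give
\begin{equation}
|G(-r)|\ge\big|e^{i\beta(r-2)}+X\big|-X/4 .
\end{equation}
If $\beta|r-2|\le\pi/2$, the first term is at least $\max\{1,X\}$, so $|G|\ge3/4$. Otherwise $|r/2-1|>2\pi/m$, which implies $X>1+2\pi$ or $X<e^{-2\pi}$. In both cases $|G|\ge|X-1|-X/4>1/2$. This proves the claim.

\textit{Completion.} The real polynomial
\begin{equation}
N(\xi)=1-(1-\xi)\,|w(\xi)G(\xi)|^2
\end{equation}
has degree $4m-1$. By the two inequalities, it is nonnegative on $[0,1]$ and nonpositive for $\xi\le0$. It is also positive for $\xi\ge1$. Thus $N/\xi$ is a polynomial that is nonnegative on the real axis, and $N=\xi|\widetilde Q(\xi)|^2$ for some polynomial $\widetilde Q$ of degree $2m-1$. The pair
\begin{equation}
P(x)=x\,w(1-x^2)\,G(1-x^2),\quad Q(x)=\widetilde Q(1-x^2)
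\end{equation}
satisfies the hypotheses of the characterization with $L=4m-1$. Setting $y=0$ gives $e^{i\sum_l\theta_l}=P(1)=1$.

For $0\le y\le\pi/2$ and $\xi=\sin^2y$, we have $P(\cos y)=\Omega(\xi)G(\xi)$. By Eqs.~(\ref{eq:w1}) and (\ref{eq:Gerr}), this differs from $e^{-i\beta\xi}$ by at most $2\xi^m$. Both $\Phi$ and $R$ belong to $SU(2)$, so
\begin{equation}
\|\Phi-R(\beta\xi)\|^2=2-2\,{\rm Re}\big(Pe^{i\beta\xi}\big)\le4\xi^m .
\end{equation}
This proves Lemma~\ref{lem:qsp}.

\section{Commutator corrections}
\label{app:comm}

Lemma~\ref{lem:comm} is an instance of the classical construction by iterated group commutators (see, e.g., Refs.~\cite{folland,childs}). We give the argument for completeness.

The space $\gl_1$ is spanned by the six generators $X_j(1)$ and $X_j(i)$. Let $a=ce^{i\kk\cdot\dd_j}$. For complex and real $f$, respectively,
\begin{align}
[X_j(c),-i(f\sigma_++{\rm H.c.})]&=-2i\,{\rm Im}(af^*)\,\sigma_3,\\
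[-if\sigma_3,X_j(c)]&=-i(-2ifa\,\sigma_++{\rm H.c.}).
\end{align}
In the first identity take $f=e^{i\kk\cdot\bm n}$, and in the second take $f=\cos(\kk\cdot\bm n)$ and $f=\sin(\kk\cdot\bm n)$, with $\bm n\in\Lambda_d$. As $c$, $j$ and $\bm n$ vary, the right-hand sides span $\gl_{d+1}$. By induction, $\gl_d$ is spanned by nested commutators of $d$ generators.

All the constants below depend only on $n$. We may assume that $\eta$ is small enough for the BCH series to converge; otherwise we take the empty sequence and increase $C'_n$. We say that a unitary is of \textit{class} $d$, with leading term $V_d$, if it is written as
\begin{equation}
\exp\Big(\sum_{l=d}^nV_l\Big)+O(\eta^{n+1}),\quad V_l\in\gl_l,\quad\|V_l\|=O(\eta^l).
\end{equation}
A pulse of area $O(\eta)$ is of class 1. The BCH formula and the inclusion $[\gl_l,\gl_{l'}]\subset\gl_{l+l'}$ give two rules:

(i) Products and inverses of unitaries of class $d$ are of class $d$. Leading terms add under multiplication and change sign under inversion.

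(ii) The group commutator of unitaries of classes 1 and $d-1$ is of class $d$. Its leading term is the commutator of their leading terms.

Let $V$ be of class $d\le n$. Expand $V_d$ in a fixed basis of nested commutators, with coefficients $O(\eta^d)$. By rule (ii), each summand is the leading term of a nested group commutator of pulses of area $O(\eta)$. The product $W^{(d)}$ of these group commutators is a sequence of area $O(\eta)$. By rule (i), $(W^{(d)})^{-1}V$ is of class $d+1$. Starting from $V=e^Y$, which is of class 1, we obtain after $n$ steps
\begin{equation}
e^Y=W^{(1)}W^{(2)}\cdots W^{(n)}+O(\eta^{n+1}).
\end{equation}
The total area is $O(\eta)$, which proves the lemma.

\begin{thebibliography}{99}
\bibitem{haldane} F. D. M. Haldane, Phys. Rev. Lett. \textbf{61}, 2015 (1988).
\bibitem{oka} T. Oka and H. Aoki, Phys. Rev. B \textbf{79}, 081406(R) (2009).
\bibitem{eckardt} A. Eckardt and E. Anisimovas, New J. Phys. \textbf{17}, 093039 (2015).
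\bibitem{jotzu} G. Jotzu, M. Messer, R. Desbuquois, M. Lebrat, T. Uehlinger, D. Greif, and T. Esslinger, Nature \textbf{515}, 237 (2014).
\bibitem{mp} M. Modugno and G. Pettini, Phys. Rev. A \textbf{96}, 053603 (2017).
\bibitem{verdeny} A. Verdeny and F. Mintert, Phys. Rev. A \textbf{92}, 063615 (2015).
\bibitem{puente} \'A. R. Puente-Uriona, G. Pettini, and M. Modugno, Phys. Rev. Research \textbf{6}, 023244 (2024).
\bibitem{childs} A. M. Childs and N. Wiebe, J. Math. Phys. \textbf{54}, 062202 (2013).
\bibitem{chen} Y.-A. Chen, A. M. Childs, M. Hafezi, Z. Jiang, H. Kim, and Y. Xu, Phys. Rev. Research \textbf{4}, 013191 (2022).
\bibitem{xu} Y. Xu and L. Guo, arXiv:2410.10467.
\bibitem{onorati} E. Onorati, H. Apel, M. M. Wolf, and T. Cubitt, arXiv:2610.01878.
\bibitem{wang} Z. Wang, P. M. Schindler, M. Orozco-Ruiz, N. H. Le, F. Mintert, and M. Bukov, arXiv:2610.26154.
\bibitem{bukov} M. Bukov, L. D'Alessio, and A. Polkovnikov, Adv. Phys. \textbf{64}, 139 (2015).
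\bibitem{kitagawa} T. Kitagawa, E. Berg, M. Rudner, and E. Demler, Phys. Rev. B \textbf{82}, 235114 (2010).
\bibitem{quelle} A. Quelle, C. Weitenberg, K. Sengstock, and C. Morais Smith, New J. Phys. \textbf{19}, 113010 (2017).
\bibitem{berry} D. W. Berry, A. M. Childs, R. Cleve, R. Kothari, and R. D. Somma, in \textit{Proceedings of the 46th ACM Symposium on Theory of Computing} (2014), p. 283.
\bibitem{low} G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X \textbf{6}, 041067 (2016).
\bibitem{gilyen} A. Gily\'en, Y. Su, G. H. Low, and N. Wiebe, in \textit{Proceedings of the 51st ACM Symposium on Theory of Computing} (2019), p. 193. The theorem number refers to arXiv:1806.01838.
\bibitem{folland} G. B. Folland and E. M. Stein, \textit{Hardy Spaces on Homogeneous Groups} (Princeton University Press, Princeton, 1982), Chap. 1.
\end{thebibliography}

\end{document}
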